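\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{assum}[theor]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\nab}{\nabla_{y,z}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\\}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\title[Water waves over an oscillating bottom]{A short proof of consistency for shallow water waves over an oscillating bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
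We study water waves in a regime where shallowness and homogenization interact. Gloria and Lee have shown that the two-scale ansatz of Craig, Lannes and Sulem is consistent for general non-resonant topographies. We give a short proof of their theorem, which applies one elliptic estimate on a strip twice. Under the same assumptions, it bounds both residuals pointwise, improves the rate in the first equation from $\mu^{3/8}$ to $\mu^{1/2}$, and works in every dimension.
\end{abstract}

\maketitle
\tablecontents

\section{Introduction and main result}

\subsection{General setting}

A long gravity wave travelling over a finely corrugated seabed carries small ripples on its surface. Craig, Lannes and Sulem \cite{CLS} described this effect by a two-scale ansatz, in the regime where the wavelength of the corrugations is comparable to the depth. For periodic bottoms, and away from a nonlinear Bragg resonance, they proved that the ansatz is consistent, meaning that it solves the water wave equations up to a small residual. Gloria and Lee \cite{GL} then removed the periodicity assumption. General background on such models can be found in \cite{Lannes}.

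Both \cite{CLS} and \cite{GL} build a two-scale approximation of the velocity potential in the whole fluid, and estimate its error in a scale of Sobolev spaces. The purpose of this article is to prove the main theorem of \cite{GL} without that construction. We evaluate the residual at one point at a time, by comparing the potential with the solution of a flat problem whose slow variables are frozen at that point.

\subsection{Formulation of the water wave problem}

Let $d\ge1$ be the horizontal dimension, let $\mu\in(0,1]$ be the shallowness parameter, and write $\gamma:=\sqrt\mu$ throughout. Given a topography $b$ and a surface elevation $\zeta$, the fluid fills
\[
\Omega:=\{(x,z)\in\R^d\times\R:\ -1+\gamma b(\tfrac x\gamma)<z<\zeta(x)\}.
\]
The potential $\Phi$ with surface value $\psi$ is the variational solution of $(\mu\triangle+\partial_z^2)\Phi=0$ with no flux through the bottom. In other words, $\Phi-\psi(x)$ belongs to $H^1(\Omega)$ and vanishes on the surface, and
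\begin{equation}\label{e.Phi}
\int_\Omega \mu\nabla\Phi\cdot\nabla v+\partial_z\Phi\,\partial_zv=0
\end{equation}
for all $v\in H^1(\Omega)$ that vanish on the surface. The Dirichlet-to-Neumann operator is
\[
G_\mu\psi=G_\mu[\zeta,\gamma b(\tfrac\cdot\gamma)]\psi:=(\partial_z\Phi-\mu\nabla\zeta\cdot\nabla\Phi)|_{z=\zeta}.
\]
In the Zakharov/Craig--Sulem formulation, the water wave system reads $E^1=E^2=0$, where
\begin{equation}\label{e.res}
\begin{split}
E^1(\zeta,\psi)&:=\partial_t\zeta-\tfrac1\mu G_\mu\psi,\\
E^2(\zeta,\psi)&:=\partial_t\psi+\zeta+\tfrac12|\nabla\psi|^2-\mu\frac{(\frac1\mu G_\mu\psi+\nabla\zeta\cdot\nabla\psi)^2}{2(1+\mu|\nabla\zeta|^2)}.
\end{split}
\end{equation}

\subsection{Main result}

The large scales are described by a pair $(\zeta_0,\psi_0)$ such that $h_0:=1+\zeta_0$ and $V_0:=\nabla\psi_0$ solve the shallow water system
\begin{equation}\label{e.sw}
\partial_t\zeta_0+\nabla\cdot(h_0V_0)=0,\qquad \partial_tV_0+\nabla\zeta_0+(V_0\cdot\nabla)V_0=0
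\end{equation}
on $[0,T]\times\R^d$. Let $X_T\subset(0,\infty)\times\R^d$ be an open set containing the values of $(h_0,V_0)$. The small scales are described by correctors $(\zeta_c,\psi_c)(y,\bar h,\bar V)$, with parameters $(\bar h,\bar V)\in X_T$, which solve
\begin{equation}\label{e.corr}
\begin{cases}
\bar V\cdot\nabla_y\zeta_c=|D|\tanh(\bar h|D|)\psi_c+\sech(\bar h|D|)(\bar V\cdot\nabla b),\\
\zeta_c=-\bar V\cdot\nabla_y\psi_c,
\end{cases}
\end{equation}
where $D:=-i\nabla_y$. We use the non-resonance condition of order $(2,2)$ of \cite{GL}.

\begin{defin}\label{d.nr}
The pair $(b,X_T)$ is \emph{non-resonant} if $\Xi:=\supp\hat b$ can be written as $\Xi_1\cup\Xi_2$, with $\Xi_1$ discrete and $\Xi_2$ contained in an open set $\Xi_3$, and if there is a continuous map $\hat K_0:\R^d\times X_T\to\mathbb C^d$ such that
\begin{equation}\label{e.K}
\hat K_0(\xi,\bar h,\bar V)=\frac{i\xi\,\sech(\bar h|\xi|)}{(\bar V\cdot\xi)^2-|\xi|\tanh(\bar h|\xi|)}\qquad\text{on }(\Xi_1\cup\Xi_3)\times X_T,
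\end{equation}
and, for some $C,\e>0$ and all $|\tau|\le d+1$ and $|\alpha|,|\beta|\le2$,
\begin{equation}\label{e.Kbd}
\big|\partial_\xi^\tau\partial_{\bar h,\bar V}^\beta\big(\xi^\alpha\hat K_0\big)\big|\le C(1+|\xi|)^{-d-\e}\qquad\text{on }\R^d\times X_T.
\end{equation}
\end{defin}

\begin{assum}\label{a.main}
As in \cite{GL}, we suppose that
\begin{itemize}
\item $b\in W^{1,\infty}(\R^d;\R)$, $0\notin\Xi$, and $(b,X_T)$ is non-resonant;
\item $(\zeta_0,V_0)\in L^\infty([0,T];H^s(\R^d))\cap\Lip([0,T];H^{s-1}(\R^d))$ with $s>\frac d2+2$;
\item \eqref{e.sw} holds, $\psi_0(t,\cdot)$ tends to zero at infinity, and $h_0\ge\alpha_0>0$.
\end{itemize}
\end{assum}

Let $K_0$ be the inverse Fourier transform of $\hat K_0$ in $\xi$. The correctors of \cite{GL} are
\begin{equation}\label{e.defcorr}
\psi_c:=\bar V\cdot K_0*b,\qquad \zeta_c:=-\bar V\cdot\nabla_y\psi_c.
\end{equation}
With $(\zeta_1,\psi_1)(t,x,y):=(\zeta_c,\psi_c)(y,h_0(t,x),V_0(t,x))$, the two-scale ansatz is
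\begin{equation}\label{e.ansatz}
\zeta^{2s}_\mu:=\zeta_0+\gamma\,\zeta_1(t,x,\tfrac x\gamma),\qquad
\psi^{2s}_\mu:=\psi_0+\gamma^2\psi_1(t,x,\tfrac x\gamma).
\end{equation}
For $G_\mu$ to be defined, the surface has to stay above the bottom. We therefore fix an arbitrary $\kappa\in(0,\frac{\alpha_0}4]$ and consider those $\mu\in(0,1]$ for which
\begin{equation}\label{e.depth}
1+\zeta^{2s}_\mu-\gamma b(\tfrac\cdot\gamma)\ge2\kappa.
\end{equation}

\begin{theor}\label{t.main}
Let Assumptions~\ref{a.main} hold. Then the ansatz \eqref{e.ansatz} is well-defined, $\zeta^{2s}_\mu$ and $\psi^{2s}_\mu-\psi_0$ belong to $H^2(\R^d)$ at each time,\footnote{Hence $\psi^{2s}_\mu\in H^2(\R^d)$ when the decay of $\psi_0$ is understood as $\psi_0(t,\cdot)\in L^2(\R^d)$. The estimates do not need this.} and \eqref{e.depth} is satisfied for all sufficiently small $\mu$. For every $\mu\in(0,1]$ satisfying \eqref{e.depth}, the residuals $E^j_\mu:=E^j(\zeta^{2s}_\mu,\psi^{2s}_\mu)$ obey
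\[
\sup_{t\in[0,T]}\|E^1_\mu\|_{L^2(\R^d)}\lesssim\mu^{\frac12},\qquad
\sup_{t\in[0,T]}\|E^2_\mu\|_{H^{1/2}(\R^d)}\lesssim\mu^{\frac34}.
\]
Moreover, $|E^1_\mu|\lesssim\mu^{1/2}$ and $|E^2_\mu|\lesssim\mu$ on $[0,T]\times\R^d$.
\end{theor}

This contains the main theorem of \cite{GL}, where $d\le2$ and the first rate is $\mu^{3/8}$. Like that theorem, it concerns the residuals and makes no claim on the distance to an exact solution.

\subsection{Discussion of the method and of earlier work}

Write $\Phi=\psi_0+\mu\Phi_1$ and fix a point $x_0=\gamma y_0$. In the fast variable $y=x/\gamma$, the fluid domain differs from a flat strip of depth $h_0(x_0)$ by $O(\gamma\langle y-y_0\rangle)$. The data of the problem solved by $\Phi_1$ differ from their values frozen at $x_0$ by a similar amount. These errors are not small far from $y_0$. However, the Dirichlet condition at the surface screens distant data, so that polynomial growth is harmless. Proposition~\ref{p.strip} expresses this screening. Applied to $\Phi_1$, it gives the bound on $E^2_\mu$. Applied to the difference between $\Phi_1$ and the frozen solution, it gives the bound on $E^1_\mu$.

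The frozen solution is never differentiated with respect to $x_0$, and the bound on $E^2_\mu$ uses no expansion of $G_\mu$. As a result, the following parts of the proof in \cite{GL} are no longer needed:
\begin{itemize}
\item the separate shallow water and two-scale expansions of the potential;
\item the higher-order energy and commutator estimates for their remainders, which \cite{GL} takes from \cite[Section~3]{CLS};
\item the interpolation of traces, which costs a factor $\mu^{-1/8}$;
\item the $L^4$ and $L^8$ estimates of the nonlinear term, which use $d\le2$.
\end{itemize}

The individual tools are classical. Freezing coefficients goes back to Korn and Schauder. Weighted energy estimates for the potential with non-decaying data appear in Alazard, Burq and Zuily \cite{ABZ16} and in \cite[Section~4]{GL}, and Nguyen \cite{Nguyen} used polynomial weights to show that water waves are pseudo-local. The idea of asking for regularity only in a layer below the surface, while treating the bottom variationally, is that of \cite{ABZ11}. Formula \eqref{e.flat} is the flat Neumann formula of \cite{CLS,GL} with a constant source added, and Lemma~\ref{l.WD} is a special case of the Wiener--Ditkin theorem, see \cite[Chapter~7]{Rudin}. We prove both. Apart from basic functional and Fourier analysis, we rely only on the textbook local Schauder estimate \eqref{e.Schauder}.

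\subsection{Outline of article}

Section~\ref{s.corr} deals with the correctors and Section~\ref{s.strip} with the elliptic estimate. They are independent of each other, and are combined in Section~\ref{s.proof} to give Theorem~\ref{t.main}.

\subsection*{Notation}
\begin{itemize}
\item $\nabla$ and $\triangle$ are horizontal operators, $\nab$ is the full gradient in $(y,z)$, and $e_z$ is the upward unit vector. For the profiles $\zeta_1,\psi_1$, we write $\nabla_x,\nabla_y$ for the partial gradients.
\item $\langle y\rangle:=(1+|y|^2)^{1/2}$, and $B_r(y)$ is the ball of radius $r$ around $y$ in $\R^d$.
\item $\hat f(\xi):=\int e^{-iy\cdot\xi}f(y)\,dy$, and $\check f$ is the inverse transform. The $C^{3/4}$ norm is the sum of the supremum norm and the H\"older seminorm.
\item Outside Section~\ref{s.strip}, the constants in $\lesssim$ depend only on $d$, $\kappa$ and the quantities in Assumptions~\ref{a.main}. They never depend on $\mu$, $t$ or the point $x_0$.
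\end{itemize}

\section{Construction of the two-scale expansion}\label{s.corr}

\subsection{Bounds on the correctors}

All our estimates are pointwise. Square integrability comes from the single function $m\ge0$ defined by
\[
m(t,x)^2:=\int_{\R^d}\langle x-x'\rangle^{-2d}\,\big|(1-\triangle)^{s/2}(\zeta_0,V_0)(t,x')\big|^2\,dx'.
\]
By weak compactness, the $H^s$ bound on $(\zeta_0,V_0)$ holds at every time. Since $\langle\cdot\rangle^{-2d}$ is bounded and integrable, and $\langle x_0-x'\rangle\le2\langle x-x_0\rangle\langle x-x'\rangle$, we have
\begin{equation}\label{e.m}
\|m(t,\cdot)\|_{L^2}+\|m(t,\cdot)\|_{L^\infty}\lesssim1,\qquad m(t,x)\lesssim\langle x-x_0\rangle^d\,m(t,x_0).
\end{equation}

\begin{prop}\label{p.corr}
Under Assumptions~\ref{a.main}, the functions \eqref{e.defcorr} are well-defined, real-valued, and solve \eqref{e.corr} in $\mathcal S'(\R^d)$. For $|\alpha|\le2$, $j\le1$ and $j+|\beta|\le2$,
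\begin{equation}\label{e.prof}
|\partial_t^j\partial_x^\beta(\zeta_0,V_0)(t,x)|+\sup_{y\in\R^d}|\partial_t^j\partial_x^\beta\partial_y^\alpha(\zeta_1,\psi_1)(t,x,y)|\lesssim m(t,x).
\end{equation}
\end{prop}

The discrete part of the spectrum of $b$ is handled by the next lemma.

\begin{lem}\label{l.WD}
Let $O\subset\R^d$ be an open set such that $\Xi\setminus O$ is discrete. If $k\in L^1(\R^d)$ and $\hat k=0$ on $\Xi\cup O$, then $k*b=0$.
\end{lem}

\subsection{Proofs of Proposition~\ref{p.corr} and Lemma~\ref{l.WD}}

\subsubsection{Proof of Proposition~\ref{p.corr}}
As $(h_0,V_0)$ is bounded, we may take $X_T$ bounded. There are two steps.

\step1{Proof of \eqref{e.prof}.}
For $|\beta|\le2$, we have $\partial^\beta_x(\zeta_0,V_0)=L_\beta*(1-\triangle)^{s/2}(\zeta_0,V_0)$ with $\hat L_\beta=(i\xi)^\beta\langle\xi\rangle^{-s}$. Since $s-2>\frac d2$, this symbol lies in $H^d(\R^d)$, that is, $\langle\cdot\rangle^dL_\beta\in L^2$. The Cauchy--Schwarz inequality gives $|\partial_x^\beta(\zeta_0,V_0)|\lesssim m$. The bounds on $(\zeta_0,V_0)$ with $j=1$ then follow from \eqref{e.sw}.

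By \eqref{e.Kbd} and integration by parts in $\xi$, we have $|\partial_y^\alpha\partial^\beta_{\bar h,\bar V}K_0|\lesssim\langle y\rangle^{-d-1}$ for $|\alpha|,|\beta|\le2$. One more $y$-derivative can be placed on $b$, so that
\[
|\partial_y^\alpha\partial_{\bar h,\bar V}^\beta(K_0*b)|\lesssim1\qquad\text{for }|\alpha|\le3,\ |\beta|\le2.
\]
Now expand $\partial_t^j\partial_x^\beta\partial_y^\alpha(\zeta_1,\psi_1)$ by the chain rule. Because of the prefactor $\bar V$ in \eqref{e.defcorr}, each term contains $V_0$ or one of its derivatives as a factor. This factor is $O(m)$ and the others are bounded, which proves \eqref{e.prof}.

\step2{The corrector equations.}
Fix $(\bar h,\bar V)$. Given the definition of $\zeta_c$, system \eqref{e.corr} reduces to $p(D)\psi_c=q(D)b$, with the smooth symbols
\[
p(\xi):=(\bar V\cdot\xi)^2-|\xi|\tanh(\bar h|\xi|),\qquad q(\xi):=i(\bar V\cdot\xi)\sech(\bar h|\xi|).
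\]
For $\chi\in C_c^\infty(\R^d)$ we have $\chi(D)(p(D)\psi_c-q(D)b)=k*b$, where
\[
k:=(\chi p)^\vee*(\bar V\cdot K_0)-(\chi q)^\vee\in L^1(\R^d).
\]
By \eqref{e.K}, $\hat k$ vanishes on $\Xi_1\cup\Xi_3$, so Lemma~\ref{l.WD} with $O=\Xi_3$ gives $k*b=0$. As $\chi$ is arbitrary, \eqref{e.corr} follows.

Finally, $\Xi=-\Xi$ because $b$ is real. By \eqref{e.K}, the Fourier transform of $\operatorname{Im}K_0$ thus vanishes on $\Xi$ and on $O:=\Xi_3\cap(-\Xi_3)$. The set $\Xi\setminus O$ is discrete, being the union of the two closed discrete sets $\pm(\Xi\setminus\Xi_3)$. Hence $(\operatorname{Im}K_0)*b=0$, and the correctors are real.\qed

\subsubsection{Proof of Lemma~\ref{l.WD}}
Set $r:=k*b$. For $\chi\in C_c^\infty(\R^d)$, the function $\check\chi*r=(\check\chi*k)*b=k*(\check\chi*b)$ vanishes if $\chi$ is supported in $O$ or in $\R^d\setminus\Xi$. Thus $\supp\hat r\subset\Xi\setminus O$.

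Suppose that $\supp\hat r$ contains a point $\xi_0$. Multiplying $k$ and $b$ by $e^{-i\xi_0\cdot y}$, we may assume that $\xi_0=0$, so that $\int k=0$. Take $\chi=1$ near $0$ and set $\chi_\e:=\chi(\cdot/\e)$. Since $0$ is an isolated point of $\supp\hat r$, the function $\check\chi_\e*r$ is nonzero and independent of $\e$ for $\e$ small. On the other hand, by $\int k=0$ and dominated convergence,
\[
\|\check\chi_\e*r\|_{L^\infty}\le\|b\|_{L^\infty}\|\check\chi_\e*k\|_{L^1}\le\|b\|_{L^\infty}\int_{\R^d}|k(y)|\,\|\check\chi(\cdot-\e y)-\check\chi\|_{L^1}\,dy\ \xrightarrow{\e\downarrow0}\ 0.
\]
This is a contradiction, so $r=0$.\qed

\section{The elliptic problem on a strip}\label{s.strip}

\subsection{Solutions of polynomial growth}

On $S:=\R^d\times(-\bar h,0)$ we consider
\begin{equation}\label{e.strip}
\left\{
\begin{array}{rcl}
-\nab\cdot(A\nab u+F)&=&f\quad\text{in }S,\\
u|_{z=0}&=&g,\\
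e_z\cdot(A\nab u+F)|_{z=-\bar h}&=&k.
\end{array}\right.
\end{equation}
Fix $y_0\in\R^d$, and set $\rho(y):=\langle y-y_0\rangle$ and $\mathcal H:=\{v\in H^1(S):v|_{z=0}=0\}$.

\begin{defin}
A \emph{tempered solution} of \eqref{e.strip} is a function $u$ such that $\rho^{-M}u\in H^1(S)$ for some $M$, $u|_{z=0}=g$, and, for all $v\in\mathcal H$ with bounded support,
\begin{equation}\label{e.weak}
\int_S(A\nab u+F)\cdot\nab v=\int_Sfv-\int_{\R^d}k\,v|_{z=-\bar h}.
\end{equation}
\end{defin}

For $N\ge0$ and $0<\delta<\bar h$, we measure growth by $|f|_N:=\|\rho^{-N}f\|_{L^\infty}$ and
\[
\|F\|_{N,\delta}:=\sup_{y\in\R^d}\rho(y)^{-N}\Big(\|F\|_{L^2(B_1(y)\times(-\bar h,0))}+\|F\|_{C^{3/4}(B_1(y)\times[-\delta,0])}\Big).
\]
The second norm requires regularity only near the top. Any H\"older exponent in $(\frac12,1)$ would serve equally well.

\begin{prop}\label{p.strip}
Let $0<\delta<\bar h\le\Lambda$. Let $A$ be a measurable symmetric matrix field with $\Lambda^{-1}\Id\le A\le\Lambda\Id$ on $S$ and $\|A\|_{C^{3/4}(\R^d\times[-\delta,0])}\le\Lambda$. If
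\[
\mathcal D:=\|F\|_{N,\delta}+|f|_N+|k|_N+\sum_{j=0}^2|\nabla^jg|_N<\infty,
\]
then \eqref{e.strip} has a unique tempered solution, and
\begin{equation}\label{e.est}
\|\nab u\|_{N,\delta/2}\le C(d,N,\delta,\Lambda)\,\mathcal D.
\end{equation}
If in addition $A=\Id$, $F=0$ and $f$ is constant, then, in $\mathcal S'(\R^d)$,
\begin{equation}\label{e.flat}
\partial_zu|_{z=0}=|D|\tanh(\bar h|D|)g+\sech(\bar h|D|)k-\bar hf.
\end{equation}
\end{prop}

We shall use the local boundary Schauder estimate in the following form. Let $A$ be as above and $Q:=B_2(y_1)\times(-\delta,0)$. If $u\in H^1(Q)$ solves $-\nab\cdot(A\nab u+F)=f$ weakly in $Q$ and vanishes on $\{z=0\}$, then
\begin{equation}\label{e.Schauder}
\|\nab u\|_{C^{3/4}(B_1(y_1)\times[-\delta/2,0])}\le C(d,\delta,\Lambda)\big(\|u\|_{L^2(Q)}+\|f\|_{L^\infty(Q)}+\|F\|_{C^{3/4}(Q)}\big).
\end{equation}
This is \cite[Corollary~8.36]{GT}, combined with the local bound on $\sup|u|$ of \cite[Theorems~8.17 and~8.25]{GT}.

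\subsection{Proof of Proposition~\ref{p.strip}}

Constants here depend on $d,N,\delta,\Lambda$. In the first two steps we may assume that $g=0$, upon replacing $u$ by $u-g(y)$ and $F$ by $F+A\nab g$.

\step1{Existence, uniqueness and energy estimate.}
Fix $y_1\in\R^d$ and $M\ge N+d$. For $R\ge1$, set
\[
\omega(y):=(1+|y-y_1|/R)^{-M},\qquad\ell:=\omega^{-1}\nab\omega,\qquad\text{so that }|\ell|\le M/R.
\]
Replace $v$ by $\omega v$ in \eqref{e.weak}. By density, a function $u$ with $w:=\omega u\in\mathcal H$ is a solution if and only if, for all $v\in\mathcal H$,
\begin{multline}\label{e.conj}
\int_SA(\nab w-w\ell)\cdot(\nab v+v\ell)\\
=\int_S\omega\big(fv-F\cdot(\nab v+v\ell)\big)-\int_{\R^d}\omega k\,v|_{z=-\bar h}.
\end{multline}
For $v=w$, the left-hand side equals $\int_SA\nab w\cdot\nab w-w^2A\ell\cdot\ell$. In view of Poincar\'e's inequality $\|w\|_{L^2(S)}\le\bar h\|\partial_zw\|_{L^2(S)}$, it is coercive on $\mathcal H$ once $R=R(M,\Lambda)$ is large enough. Next, $\omega\rho^N\lesssim_M\rho(y_1)^N\langle y-y_1\rangle^{-d}$, and the last factor is square integrable. Summing over unit cubes, we see that $\omega F$, $\omega f$ and $\omega k$ have $L^2$ norms $\lesssim_M\rho(y_1)^N\mathcal D$. By the trace inequality, the right-hand side of \eqref{e.conj} is a linear form on $\mathcal H$ whose norm satisfies the same bound.

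The Lax--Milgram theorem thus gives a unique solution $w\in\mathcal H$ of \eqref{e.conj}. Any two tempered solutions lie in $\omega^{-1}\mathcal H$ for a common $M$, so they coincide. In particular, $u$ depends neither on $M$ nor on $y_1$. Taking $M=N+d$, we obtain
\begin{equation}\label{e.energy}
\|u\|_{H^1(B_2(y_1)\times(-\bar h,0))}\lesssim\|w\|_{H^1(S)}\lesssim\rho(y_1)^N\mathcal D\qquad\text{for all }y_1\in\R^d.
\end{equation}

\step2{Proof of \eqref{e.est}.}
By \eqref{e.energy} and the definition of $\mathcal D$, the right-hand side of \eqref{e.Schauder} is $\lesssim\rho(y_1)^N\mathcal D$. Together with \eqref{e.energy}, this is \eqref{e.est}.

\step3{Proof of \eqref{e.flat}.}
For $\varphi\in\mathcal S(\R^d)$, set
\[
v(\cdot,z):=\frac{\cosh((z+\bar h)|D|)}{\cosh(\bar h|D|)}\varphi.
\]
The symbol is smooth, so $v$ and its derivatives decay rapidly in $y$, uniformly in $z\in[-\bar h,0]$. Moreover, $v$ is harmonic, $\partial_zv|_{z=-\bar h}=0$, and $\int v(y,z)\,dy=\int\varphi$ for all $z$. Green's formula gives
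\[
\int_S\nab u\cdot\nab v=\int_{\R^d}g\,|D|\tanh(\bar h|D|)\varphi.
\]
We also test \eqref{e.weak} with $\min\{1,|z|/\e\}v$, which is allowed by truncation in $y$. By \eqref{e.est}, $\nab u$ is continuous and polynomially bounded near the top. Letting $\e\downarrow0$ therefore yields
\[
\int_S\nab u\cdot\nab v-\int_{\R^d}\varphi\,\partial_zu|_{z=0}=\bar hf\int_{\R^d}\varphi-\int_{\R^d}k\,\sech(\bar h|D|)\varphi.
\]
The difference of these two identities is \eqref{e.flat}.\qed

\section{Proof of the consistency result}\label{s.proof}

\subsection{Structure of the proof}

From now on the time is fixed and omitted, and we write $(\zeta,\psi)$ for $(\zeta_\mu^{2s},\psi_\mu^{2s})$. Theorem~\ref{t.main} is the integrated form of the following local statement.

\begin{prop}\label{p.local}
Let Assumptions~\ref{a.main} and \eqref{e.depth} hold. For every $x_0=\gamma y_0\in\R^d$,
\begin{align}
|E^1_\mu(x_0)|&\lesssim\gamma\,m(x_0),\label{e.E1}\\
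\|E^2_\mu(\gamma\,\cdot)\|_{C^{3/4}(B_1(y_0))}&\lesssim\gamma^2m(x_0).\label{e.E2}
\end{align}
\end{prop}

\subsection{Proof of Theorem~\ref{t.main}}

By \eqref{e.prof}, the derivatives of order at most two of $x\mapsto(\zeta_1,\psi_1)(x,\frac x\gamma)$ are $O(\gamma^{-2}m)$, which gives the $H^2$ regularity. Since $\zeta_1$ and $b$ are bounded and $h_0\ge4\kappa$, condition \eqref{e.depth} holds for small $\mu$.

By Proposition~\ref{p.local} and \eqref{e.m}, we have $E^1_\mu=O(\gamma)$ and $E^2_\mu=O(\gamma^2)$ in both $L^2$ and $L^\infty$. For $|r|<\gamma$, estimate \eqref{e.E2} also gives $|E^2_\mu(x+r)-E^2_\mu(x)|\lesssim\gamma^2(|r|/\gamma)^{3/4}m(x)$. Hence
\begin{align*}
\|E^2_\mu\|_{H^{1/2}}^2&\lesssim\|E^2_\mu\|_{L^2}^2+\int_{\R^d}\|E^2_\mu(\cdot+r)-E^2_\mu\|_{L^2}^2\frac{dr}{|r|^{d+1}}\\
&\lesssim\gamma^4+\gamma^4\int_{\R^d}\min\Big\{1,\frac{|r|}\gamma\Big\}^{3/2}\frac{dr}{|r|^{d+1}}\ \lesssim\ \gamma^3=\mu^{3/2}.
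\end{align*}
All constants are uniform in time, and the theorem follows.\qed

\subsection{Proof of Proposition~\ref{p.local}}

Set $\bar h:=h_0(x_0)$ and $\bar m:=m(x_0)$, and let $S$ and $\rho=\langle\cdot-y_0\rangle$ be as in Section~\ref{s.strip}. Note that $4\kappa\le\bar h\lesssim1$. By \eqref{e.m} and $\gamma\le1$,
\begin{equation}\label{e.segment}
m(x)\lesssim\bar m\,\rho(y)^d\qquad\text{for all $x$ on the segment }[x_0,\gamma y].
\end{equation}
The argument has three steps.

\step1{Reformulation on the strip $S$.}
Let $\theta(z):=\min\{1,\frac{z+\bar h}{\bar h-\kappa}\}$ and
\[
\sigma(y,z):=\theta(z)\,\zeta(\gamma y)+(1-\theta(z))\big(\zeta_0(x_0)+\gamma b(y)\big),\qquad J:=1+\partial_z\sigma.
\]
For $z>-\kappa$ we have $\sigma=\zeta(\gamma y)$ and $J=1$. For $z<-\kappa$,
\[
J=1+\frac{\zeta(\gamma y)-\zeta_0(x_0)-\gamma b(y)}{\bar h-\kappa}=\frac{1+\zeta(\gamma y)-\gamma b(y)-\kappa}{\bar h-\kappa}.
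\]
By \eqref{e.depth}, $1\lesssim J\lesssim1$, so that $\Sigma(y,z):=(\gamma y,z+\sigma(y,z))$ is a bi-Lipschitz map from $S$ onto $\Omega$. The associated matrix is
\[
A:=\begin{pmatrix}J\Id_d&-\nabla_y\sigma\\-(\nabla_y\sigma)^T&J^{-1}(1+|\nabla_y\sigma|^2)\end{pmatrix},\qquad
A\eta\cdot\eta=\frac{|J\eta_y-\eta_z\nabla_y\sigma|^2+\eta_z^2}{J}.
\]
By \eqref{e.prof}, $|\zeta-\zeta_0|\lesssim\gamma$ and $|\nabla\zeta|+\gamma|\nabla^2\zeta|\lesssim1$. It follows that $|\nabla_y\sigma|\lesssim\gamma$ and $|J-1|\lesssim\gamma\rho$ on $S$, and that $|\nabla_y^2\sigma|\lesssim\gamma$ for $z>-\kappa$. Thus $A$ is uniformly bounded and elliptic, and
\begin{equation}\label{e.A}
|A-\Id|\lesssim\gamma\rho\ \text{ on }S,\qquad\|A-\Id\|_{W^{1,\infty}(\R^d\times(-\kappa,0))}\lesssim\gamma.
\end{equation}

Insert $\Phi=\psi_0+\mu\Phi_1$ into \eqref{e.Phi} and integrate the term $V_0\cdot\nabla v$ by parts. This gives
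\[
\int_\Omega\mu\nabla\Phi_1\cdot\nabla v+\partial_z\Phi_1\partial_zv=\int_\Omega(\nabla\cdot V_0)\,v-\int_{\R^d}V_0\cdot(\nabla b)(\tfrac x\gamma)\,v|_{z=-1+\gamma b(x/\gamma)}\,dx.
\]
We change variables by $\Sigma$, whose Jacobian is $\gamma J$. The function $u:=\Phi_1\circ\Sigma$ then solves \eqref{e.strip} with the matrix $A$, with $F=0$, and with
\begin{equation}\label{e.data}
f:=J\,(\nabla\cdot V_0)(\gamma y),\qquad g:=\psi_1(\gamma y,y),\qquad k:=V_0(\gamma y)\cdot\nabla b(y).
\end{equation}
It is tempered because $u-g\in\mathcal H$. By \eqref{e.prof} and \eqref{e.segment}, Proposition~\ref{p.strip} applies with $N=d$, $\delta=\kappa$ and $\mathcal D\lesssim\bar m$, whence
\begin{equation}\label{e.u}
\|\nab u\|_{d,\kappa/2}\lesssim\bar m.
\end{equation}

In particular, $\Phi$ is $C^1$ up to the surface, and $G_\mu\psi$ is defined pointwise. On the surface, with $x=\gamma y$, we have $\partial_z\Phi=\mu\partial_zu$, $\nabla\Phi=\nabla\psi-\partial_z\Phi\nabla\zeta$, and $\nabla\psi=V_0+\gamma\nabla g$. Therefore
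\begin{align}
\tfrac1\mu G_\mu\psi&=(1+\mu|\nabla\zeta|^2)\,\partial_zu|_{z=0}-\nabla\zeta\cdot\nabla\psi\label{e.G1}\\
&=e_z\cdot A\nab u|_{z=0}-V_0\cdot\nabla\zeta.\label{e.G2}
\end{align}

\step2{Proof of \eqref{e.E2}.}
By \eqref{e.sw}, the function $\psi_0(t)-\psi_0(0)+\int_0^t(\zeta_0+\frac12|V_0|^2)$ has zero gradient. It tends to zero at infinity, so it vanishes, and $\partial_t\psi_0+\zeta_0+\frac12|V_0|^2=0$. We also have $\zeta_1+V_0\cdot\nabla_y\psi_1=0$ by \eqref{e.defcorr}, and $\nabla g=\nabla_y\psi_1+\gamma\nabla_x\psi_1$. Inserting these identities and \eqref{e.G1} into \eqref{e.res}, we find
\[
\gamma^{-2}E^2_\mu(\gamma y)=(\partial_t\psi_1+V_0\cdot\nabla_x\psi_1)(\gamma y,y)+\tfrac12|\nabla g(y)|^2-\tfrac12\big(1+\mu|\nabla\zeta(\gamma y)|^2\big)\big(\partial_zu(y,0)\big)^2.
\]
Regard all terms as functions of $y\in B_1(y_0)$. By \eqref{e.prof} and \eqref{e.segment}, the first term and $\nabla g$ are $O(\bar m)$ in $W^{1,\infty}$, and $1+\mu|\nabla\zeta(\gamma y)|^2$ is $O(1)$ in $W^{1,\infty}$. By \eqref{e.u}, $\partial_zu(\cdot,0)$ is $O(\bar m)$ in $C^{3/4}$. Since $C^{3/4}$ is an algebra and $\bar m\lesssim1$, this proves \eqref{e.E2}.

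\step3{Proof of \eqref{e.E1}.}
We now freeze the slow variable in \eqref{e.data}. Let $\bar u$ be the tempered solution of \eqref{e.strip} with the matrix $\Id$, with $F=0$, and with the data
\[
\bar f:=(\nabla\cdot V_0)(x_0),\qquad\bar g:=\psi_1(x_0,y),\qquad\bar k:=V_0(x_0)\cdot\nabla b(y).
\]
Formula \eqref{e.flat} and the first corrector equation in \eqref{e.corr} give
\begin{equation}\label{e.ubar}
\partial_z\bar u(y,0)=V_0(x_0)\cdot\nabla_y\zeta_1(x_0,y)-(h_0\nabla\cdot V_0)(x_0).
\end{equation}
Both sides are continuous, so this holds at every $y$, and in particular at $y_0$. By \eqref{e.sw},
\[
\partial_t\zeta+V_0\cdot\nabla\zeta=-h_0\nabla\cdot V_0+V_0\cdot\nabla_y\zeta_1+\gamma(\partial_t\zeta_1+V_0\cdot\nabla_x\zeta_1).
\]
Combining this with \eqref{e.G2}, \eqref{e.ubar} and \eqref{e.prof}, we arrive at
\begin{equation}\label{e.E1id}
E^1_\mu(x_0)=-e_z\cdot(A\nab u-\nab\bar u)(y_0,0)+O(\gamma\bar m).
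\end{equation}

Set $w:=u-\bar u$ and $F:=(A-\Id)\nab u$, so that $A\nab u-\nab\bar u=\nab w+F$. Then $w$ is the tempered solution of \eqref{e.strip} with the matrix $\Id$, this field $F$, and the data $f-\bar f$, $g-\bar g$, $k-\bar k$. By \eqref{e.A} and \eqref{e.u},
\[
\|F\|_{d+1,\kappa/2}\lesssim\gamma\bar m.
\]
For the other data we use the mean value theorem in the slow variable along $[x_0,\gamma y]$, together with \eqref{e.prof}, \eqref{e.segment} and $|J-1|\lesssim\gamma\rho$. Since each derivative of $g$ that falls on the slow variable produces a factor $\gamma$, we obtain
\[
|f-\bar f|_{d+1}+|k-\bar k|_{d+1}+\sum_{j=0}^2|\nabla^j(g-\bar g)|_{d+1}\lesssim\gamma\bar m.
\]
Proposition~\ref{p.strip}, now with $N=d+1$ and $\delta=\kappa/2$, yields $\|\nab w\|_{d+1,\kappa/4}\lesssim\gamma\bar m$. As $\rho(y_0)=1$, we conclude that $|(\nab w+F)(y_0,0)|\lesssim\gamma\bar m$. In view of \eqref{e.E1id}, this proves \eqref{e.E1}.\qed

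\end{document}
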